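\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathscr D}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bX}{\partial_\infty X}
\newcommand{\mBM}{m_{\rm BM}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Perp}{\operatorname{Perp}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\smallo}{\operatorname{o}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the equidistribution of\\
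common perpendiculars in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parkkonen and Paulin proved that, in negative curvature, the common
perpendiculars of length at most $t$ between two convex subsets
equidistribute towards the Bowen--Margulis measure. We derive this
directly from the mixing of the geodesic flow. A single computation
covers the Bowen--Margulis measure, the equilibrium states and the error
term in the locally symmetric case. Two examples show that, for convex
subsets with noncompact normal bundles, the narrow convergence and the
error term of the original statement each need an extra hypothesis,
which we supply.
\end{abstract}

\section{Introduction}

Let $X$ be a complete simply connected Riemannian manifold with pinched
curvature at most $-1$, let $\Ga$ be a nonelementary discrete group of
isometries of $X$, and let $(g^t)$ be the geodesic flow of the orbifold
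$M=\Ga\backslash X$. Take two nonempty proper closed convex subsets
$D^\pm$ of $X$ whose families $\D^\pm$ of $\Ga$-translates are locally
finite, and call $A^\pm$ their images in $M$. When $D\in\D^-$ and
$D'\in\D^+$ are at positive distance, a unique shortest segment $\alpha$
runs from $D$ to $D'$, their \emph{common perpendicular}. Write
$\ell(\alpha)$ for its length, and $\Leb_\alpha$ for its arclength
measure, placed on its unit tangent vectors. The $\Ga$-orbits of such
pairs with $\ell(\alpha)\le t$, each counted with the inverse of the
order of its stabiliser, form the set $\Perp(t)$.

Let $\delta$ be the critical exponent of $\Ga$ and $\mBM$ the
Bowen--Margulis measure. Let $\sigma^+$ be the outer skinning measure of
$A^-$ and $\sigma^-$ the inner skinning measure of $A^+$ (see Section
\ref{sec:back}). Total masses are written $\|\cdot\|$. The footpoint map
is $\pi$, and $x_0\in M$ is a base point.

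\begin{theo}\label{th:main}
Suppose that $\mBM$ is finite and mixing and that $\sigma^\pm$ are
finite and nonzero. Put
\[
\nu_t=\frac{\delta\,\|\mBM\|}{t\,e^{\delta t}\,\|\sigma^+\|\,\|\sigma^-\|}
\sum_{\alpha\in\Perp(t)}\Leb_\alpha .
\]
{\rm(1)} As $t\to+\infty$, the measures $\nu_t$ weak-star converge to
$\mBM/\|\mBM\|$. The convergence is narrow as soon as
\begin{equation}\label{eq:count}
\sum_{\alpha\in\Perp(t)}1\;\le\;(1+\smallo(1))\,
\frac{\|\sigma^+\|\,\|\sigma^-\|}{\delta\,\|\mBM\|}\,e^{\delta t},
\end{equation}
and this bound holds if $A^-$ or $A^+$ has compact unit normal bundle.

\noindent{\rm(2)} Suppose also that $M$ is locally symmetric of finite
volume, with exponentially mixing geodesic flow. For $t\ge1$ and every
Lipschitz function $\psi$ supported in a compact set $K\subset T^1M$,
\[
\nu_t(\psi)=\frac{\mBM(\psi)}{\|\mBM\|}+\bigO_K\Big(\frac{\|\psi\|_{\rm Lip}}{t}
\Big(1+\int\min\{t,d(x_0,\pi v)\}\,d(\sigma^++\sigma^-)(v)\Big)\Big).
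\]
In particular, the error is $\bigO_K(\|\psi\|_{W^{k,2}}/t)$ for
$k>1+\frac12\dim T^1M$, provided that
\begin{equation}\label{eq:moment}
\int d(x_0,\pi v)\,d(\sigma^++\sigma^-)(v)<+\infty .
\end{equation}
\end{theo}

This is the main theorem of Parkkonen and Paulin \cite[Theo.~1]{PP3},
except that conditions \eqref{eq:count} and \eqref{eq:moment} do not
appear there. Both hold when the two normal bundles are compact, as for
points, closed geodesics and cusp neighbourhoods, or whenever $M$ is
compact. In general, \emph{neither can simply be deleted}.

\begin{itemize}
\item The bound \eqref{eq:count} is stated, as an asymptotic equality and
under the standing assumptions alone, in \cite[Theo.~1]{PP2}. It is
quoted in \cite{PP3} at the step where we use it, and quoting it turns
(1) into the first claim of \cite{PP3}. However, Example \ref{ex:narrow}
is a geometrically infinite surface on which $\Perp(t)$ is infinite, so
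that both \eqref{eq:count} and the narrow convergence fail. We do not
determine exactly when \eqref{eq:count} holds for two noncompact normal
bundles.
\item The proof of the error term in \cite{PP3} applies an estimate for
compactly supported functions to the constant function $1$ on the normal
bundles. Example \ref{ex:rate} shows that without \eqref{eq:moment} the
convergence can be arbitrarily slow.
\end{itemize}

The model for Theorem \ref{th:main} is the equidistribution of closed
geodesics due to Bowen and Margulis, see \cite{Rob,PPS}. Erlandsson and
Souto \cite{ES} proved a related result for reciprocal geodesics of
hyperbolic $2$-orbifolds. The version with weights is
\cite[Theo.~2]{PP3}, with the same proviso on narrow convergence.

\begin{theo}\label{th:pot}
Let $F:T^1M\to\RR$ be bounded and H\"older, with pressure $\delta_F>0$.
Suppose that its Gibbs measure $m_F$ is finite and mixing, and that its
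skinning measures $\sigma^\pm$ are finite and nonzero. Then Theorem
\ref{th:main}\,{\rm(1)} holds with $\delta_F,m_F$ in place of
$\delta,\mBM$, each $\alpha$ having weight $e^{\int_\alpha F}$ in
$\nu_t$ and in \eqref{eq:count}.
\end{theo}

The proof in \cite{PP3} starts from the joint equidistribution of the
endpoints of common perpendiculars \cite{PP2,BPP}. It localises to small
balls and product test functions, passes through three auxiliary
measures on a compactification of $T^1X$, and sums by parts. It is then
adapted once for the error term and once for potentials.

We keep one idea from it: cutting a perpendicular in two near a base
point. All the rest, the joint equidistribution theorem included, is
replaced by one observation. Seen from a bounded region, a distant
convex set is a horoball carrying a weight, up to exponentially small
errors (Lemma \ref{lem:far}). Used once, this turns mixing into the
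equidistribution of these horoballs (Proposition \ref{prop:count}). Used
again, it writes the contribution of a pair $(D,D')$ in terms of two
horoballs, and the density of the Gibbs measure appears with no need to
localise. The factor $t$ counts the ways of sharing the length between
the two halves.

The tools have classical sources. The thickening argument goes back to
Margulis \cite{Mar}, see also \cite{EM}. Proposition \ref{prop:mix} is
the equidistribution of equidistant hypersurfaces of \cite{PP1} and
\cite[Chap.~10]{BPP}, and Proposition \ref{prop:eff} is a version of the
effective estimate of \cite[\S6]{PP1}. Without its rate, Proposition
\ref{prop:count} also follows from the results of \cite{PP2,BPP}. We
prove all three. The Gromov product and the Gibbs density enter as they
do in the treatment of closed geodesics in \cite{Rob,PPS}.

\section{Geometric and measure theoretic preliminaries}\label{sec:back}

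Our references are \cite{BH} and \cite[Chap.~2--3]{PPS}. We include the
potential from the start, and write $\delta,m$ for $\delta_F,m_F$. The
case $F=0$ is that of Theorem \ref{th:main}.

Fix $o\in X$ above $x_0$. Let $B_R$ be the closed ball of radius $R$
about $o$, and $(\cdot|\cdot)$ the Gromov product at $o$. The boundary
$\bX$ carries the distance $e^{-(\xi|\xi')}$. A vector $v\in T^1X$ has
endpoints $v_\pm\in\bX$ and opposite $\iota v$. Hopf's parametrisation
$v\mapsto(v_-,v_+,s)$ is locally bi-H\"older.

We write $\|\cdot\|_H$ for a H\"older norm, supremum norm included, and
$\theta$ for a small positive constant that may decrease from one
formula to the next. Constants may depend on the data, on H\"older
exponents and on the bound $R$, but not on the convex sets $D,D'$ or the
times $r,t$. We use two standard facts.

\begin{itemize}
\item[(G1)] The closest point map to a closed convex set $D$ sends a
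geodesic staying at distance at least $\rho\ge1$ from $D$ to a set of
diameter $\bigO(e^{-\rho})$. Two rays from $B_R$ to the same point $\xi$
cross the horosphere centred at $\xi$ at distance $\rho\ge R$ ahead of
$o$ in points that are $\bigO(e^{-\rho})$ apart.
\item[(G2)] Let $G$ be bounded and H\"older on $T^1X$, and let
$\int_x^yG$ be its integral along the tangent vectors of $[x,y]$. Moving
an endpoint by a distance $d\le R$ changes this integral by
$\bigO(d^\theta)$ \cite[Lem.~3.2]{PPS}. The cocycle
$c^G_\xi(x,y)=\lim_{z\to\xi}\big(\int_x^zG-\int_y^zG\big)$ is locally
H\"older, is $\bigO(d(x,y)^\theta)$ for $d(x,y)\le R$, and equals
$\int_x^yG$ when $y$ is on the ray from $x$ to $\xi$.
\end{itemize}

Put $\beta=c^1$ (the Busemann cocycle), $c^+=c^{F-\delta}$ and
$c^-=c^{F\circ\iota-\delta}$. The Patterson densities
$(\mu^\pm_x)_{x\in X}$ are $\Ga$-equivariant families of finite measures
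whose support is the limit set, with
$d\mu_x^\pm/d\mu_y^\pm=e^{c^\pm(x,y)}$. Let $\mu^\pm=\mu_o^\pm$. The
Gibbs measure on $T^1X$ is
\[
d\wt m=J(v_-,v_+)\,d\mu^-(v_-)\,d\mu^+(v_+)\,ds,\qquad
J(v_-,v_+)=e^{c^-_{v_-}(\pi v,o)+c^+_{v_+}(\pi v,o)} .
\]
Like $\beta_{v_-}(\pi v,o)+\beta_{v_+}(\pi v,o)=-2(v_-|v_+)$, the
function $J$ depends only on $v_\pm$.

The outer (sign $+$) and inner (sign $-$) unit normal bundles of a
closed convex set $D$ consist of the vectors $v$ such that $\pi v$ is
the closest point of $D$ to $v_\pm$. They are parametrised by
$v_\pm\in\bX\smallsetminus\partial_\infty D$, and carry the skinning
measures $d\wt\sigma_D^\pm=e^{c^\pm_{v_\pm}(\pi v,o)}d\mu^\pm(v_\pm)$.
Let $\wt\sigma^\pm=\sum_{D\in\D^\mp}\wt\sigma_D^\pm$.

A $\Ga$-invariant measure $\wt\lambda$ on $T^1X$ induces a measure
$\lambda$ on $T^1M$ by
$\lambda(\sum_\ga\Phi\circ\ga)=\wt\lambda(\Phi)$. This defines $m$ and
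$\sigma^\pm$, and it accounts for the multiplicities in $\Perp(t)$. By a
partition of unity, a Lipschitz function supported in $K$ is such a sum,
where $\Phi$ has comparable norm and is supported over a ball depending
only on $K$. So we may work in $T^1X$. The theorems are unaffected by
rescaling $\mu^\pm$, and we assume that $\|m\|=1$. Time reversal
exchanges the signs $+$ and $-$, so we state one-sided results for one
sign and use them for both.

Give a segment $\alpha$ the weight
$\omega(\alpha)=\exp\int_\alpha(F-\delta)$. For a closed convex set $D$,
let $p_D$ be its closest point to $o$, let $r_D=d(o,p_D)$, and let
$\xi_D$ be the endpoint of a ray from $o$ through $p_D$. Put
\[
W^+(D)=\omega([o,p_D]),\qquad W^-(D)=\omega([p_D,o]).
\]

\begin{lemm}\label{lem:far}
Let $R\ge1$, and let $D,D'$ be closed convex subsets of $X$.

\noindent{\rm(1)} Let $x\in B_R\smallsetminus D$, let $q$ be the closest
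point of $D$ to $x$, and let $v$ be the unit vector at $x$ pointing to
$q$. Then, up to errors $\bigO(e^{-\theta r_D})$,
\[
v_+=\xi_D,\qquad d(x,q)=r_D+\beta_{v_+}(x,o),\qquad
\ln\omega([x,q])=\ln W^+(D)+c^+_{v_+}(x,o).
\]
{\rm(2)} There is $R'\ge R$ such that, if $r_D,r_{D'}>R'$ and
$(\xi_D|\xi_{D'})\le R$, then every geodesic from $D$ to $D'$ meets
$B_{R'}$. Here $D$ may also be a point $\xi\in\bX$, with $\xi_D=\xi$ and
$r_D=+\infty$.
\end{lemm}

\begin{proof}
(1) We may assume that $r_D\ge3R$. Let $z$ be the point of the ray
$[o,v_+[$ on the horosphere centred at $v_+$ through $q$. By (G1), both
$d(p_D,q)$ and $d(q,z)$ are $\bigO(e^{-r_D})$. Hence
$(v_+|\xi_D)\ge r_D-\bigO(1)$, which is the first claim. By the cocycle
relation and (G2),
\[
c^G_{v_+}(x,o)=\int_x^qG+c^G_{v_+}(q,z)-\int_o^zG
=\int_x^qG-\int_o^{p_D}G+\bigO(e^{-\theta r_D}).
\]
Take $G=1$ and $G=F-\delta$.

(2) For $q\in D$, the angle at $p_D$ between $o$ and $q$ is at least
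$\pi/2$, so $(q|\xi_D)\ge r_D-\bigO(1)$. The same holds for $q'\in D'$.
When $r_D$ and $r_{D'}$ are large, hyperbolicity therefore gives
$(q|q')\le R+\bigO(1)$. Finally, $d(o,[q,q'])=(q|q')+\bigO(1)$.
\end{proof}

\section{Equidistribution along common perpendiculars}\label{sec:proof}

In this section we prove Theorem \ref{th:pot}, and with it Theorem
\ref{th:main}\,(1). Mixing is used only in the next statement.

\begin{prop}\label{prop:mix}
Given $R$ and a H\"older exponent, there is a nonincreasing function
$\ep:[0,+\infty[\;\to\;]0,1]$ tending to $0$ such that, for every
H\"older function $\Phi$ supported over $B_R$,
\[
\wt\sigma^-(\Phi\circ g^{-r})=\|\sigma^-\|\,\wt m(\Phi)
+\bigO\big(\ep(r)\|\Phi\|_\infty+\ep(r)^2\|\Phi\|_H\big).
\]
\end{prop}

\begin{proof}
The left side is $\sigma^-(\phi\circ g^{-r})$ for
$\phi=\sum_\ga\Phi\circ\ga$, so it is $\bigO(\|\Phi\|_\infty)$. By
Ascoli's theorem, it is enough to prove its convergence for each $\Phi$.

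Lift $\sigma^-$ to a finite measure on $T^1X$ by a partition of unity,
and pick a vector $w$ according to it. Pick $\xi\ne w_-$ according to
the normalised restriction of $\mu^+$, and $s$ uniformly in $[0,\eta]$.
Let $v$ be the vector of the strong unstable leaf of $g^sw$ with
$v_+=\xi$. The law of $v$ is absolutely continuous with respect to
$\wt m$. Its image in $T^1M$ is thus $\Theta m$, with $\Theta\in L^1(m)$
and $m(\Theta)=\|\sigma^-\|$. By mixing,
$m(\Theta\cdot\phi\circ g^{-r})\to\|\sigma^-\|\,m(\phi)$. Since
$d(g^{-r}v,g^{s-r}w)\to0$, dominated convergence gives
\[
\limsup_{r\to+\infty}\big|\sigma^-(\phi\circ g^{-r})-\|\sigma^-\|\,m(\phi)\big|
\le\|\sigma^-\|\sup_{0\le s\le\eta}\|\phi\circ g^s-\phi\|_\infty .
\]
Now let $\eta\to0$.
\end{proof}

We enlarge $\ep$ so that $\ep(r)^2\ge e^{-\theta r}$, and so that it
serves for both signs and for the finitely many radii and exponents that
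occur below.

\begin{prop}\label{prop:count}
For all $\varphi,\tau:\bX\to\RR$ with H\"older norms at most $R$, all
intervals $I\subset[-R,R]$ and all $r\ge0$,
\[
\sum_{D\in\D^+:\ r_D+\tau(\xi_D)\,\in\,r+I}W^+(D)\,\varphi(\xi_D)
=\|\sigma^-\|\,\mu^+(\varphi)\,|I|+\bigO(\ep(r)).
\]
In particular,
\begin{equation}\label{eq:shell}
\sum_{D\in\D^+:\ |r_D-r|\le1}W^+(D)=\bigO(1).
\end{equation}
\end{prop}

\begin{proof}
By local finiteness we may assume that $r$ is large. Since $\mu^-$ is
not a Dirac mass, there is a Lipschitz function $a\ge0$ on $(\bX)^2$,
vanishing near the diagonal, with $\int a(\xi,\xi')\,d\mu^-(\xi)=1$ for
every $\xi'$. For a H\"older function $f$ on $\bX\times\RR$ supported in
$\bX\times[-2R-1,2R+1]$, put
\[
\Phi(v)=f\big(v_+,\beta_{v_+}(o,\pi v)\big)\,\frac{a(v_-,v_+)}{J(v_-,v_+)} .
\]
This function is H\"older, with support in a fixed compact set, and
$\wt m(\Phi)=\int f\,d\mu^+du$.

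Fix $D\in\D^+$. For $\xi\notin\partial_\infty D$, let $q$ be the closest
point of $D$ to $\xi$. Let $v$ be the vector tangent to the ray from
$\xi$ to $q$, based at the point $x$ with $d(x,q)=r$. By definition,
\[
\wt\sigma^-_D(\Phi\circ g^{-r})=\int\Phi(v)\,e^{c^-_\xi(q,o)}\,d\mu^-(\xi).
\]
Suppose that $\Phi(v)\ne0$ or that $f(\xi_D,r_D-r)\,a(\xi,\xi_D)\ne0$.
Then $v$ is defined, $x$ lies in a fixed ball, and $r_D=r+\bigO(1)$; in
the second case this follows from Lemma \ref{lem:far}\,(2). By Lemma
\ref{lem:far}\,(1), the point $(v_+,\beta_{v_+}(o,x))$ is within
$\bigO(e^{-\theta r})$ of $(\xi_D,r_D-r)$, and
\[
e^{c^-_\xi(q,o)}=\omega([x,q])\,e^{c^-_\xi(x,o)}
=W^+(D)\,J(\xi,v_+)\,\big(1+\bigO(e^{-\theta r})\big).
\]
The factors $J$ cancel, and integration in $\xi$ gives
\begin{equation}\label{eq:oneD}
\wt\sigma^-_D(\Phi\circ g^{-r})
=W^+(D)\,\big(f(\xi_D,r_D-r)+\bigO(e^{-\theta r}\|f\|_H)\big),
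\end{equation}
with no error term unless $r_D=r+\bigO(1)$.

First take a fixed $f\ge0$ equal to $1$ on $\bX\times[-1,1]$. The left
side of \eqref{eq:oneD} is nonnegative, it is at least $W^+(D)/2$ when
$|r_D-r|\le1$, and its sum over $D$ is bounded. This proves
\eqref{eq:shell}. For any $f$, we may now sum \eqref{eq:oneD} over $D$
and apply Proposition \ref{prop:mix}:
\[
\sum_{D\in\D^+}W^+(D)\,f(\xi_D,r_D-r)=\|\sigma^-\|\int f\,d\mu^+du
+\bigO\big(\ep(r)\|f\|_\infty+\ep(r)^2\|f\|_H\big).
\]
We may assume that $\varphi\ge0$. Take
$f(\xi,u)=\varphi(\xi)\,\chi(u+\tau(\xi))$, where $\chi$ is an upper or
lower trapezoidal approximation of $\mathbf 1_I$ with slopes
$\pm1/\ep(r)$. Then $\|f\|_H=\bigO(1/\ep(r))$ and
$\int\chi=|I|+\bigO(\ep(r))$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pot}]
Let $\psi\ge0$ be a function on $T^1X$, supported over $B_R$, with
Lipschitz norm at most $1$. With $R'$ as in Lemma \ref{lem:far}\,(2),
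define two functions on $(\bX)^2$ by
\[
\Psi(v_-,v_+)=J(v_-,v_+)\int_\RR\psi(g^sv)\,ds,\qquad
\tau(\xi,\xi')=-2\min\{(\xi|\xi'),R'\},
\]
and $\Psi=0$ on the diagonal. Both have H\"older norm $\bigO(1)$.
Moreover, $\Psi$ vanishes where $(\xi|\xi')>R$, and
$(\mu^-\otimes\mu^+)(\Psi)=\wt m(\psi)$.

\smallskip\noindent\emph{Step 1: one pair.}
Let $D\in\D^-$ and $D'\in\D^+$ satisfy $\rho=\min\{r_D,r_{D'}\}>R'$.
Suppose that $\Psi(\xi_D,\xi_{D'})\ne0$, or that they have a common
perpendicular $\alpha$ with $\Leb_\alpha(\psi)\neq0$. In both cases
$\alpha$ exists and has a tangent vector $v$ based in $B_{R'}$, by Lemma
\ref{lem:far}\,(2) in the first case. Its endpoints are outside
$B_{R'}$, so $\Leb_\alpha(\psi)=\int_\RR\psi(g^sv)\,ds$. Apply Lemma
\ref{lem:far}\,(1) to the two halves into which $\pi v$ cuts $\alpha$.
Up to errors $\bigO(e^{-\theta\rho})$, we get
$(v_-,v_+)=(\xi_D,\xi_{D'})$, $\ell(\alpha)=r_D+r_{D'}-2(v_-|v_+)$ and
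$\ln\omega(\alpha)=\ln\big(W^-(D)W^+(D')J(v_-,v_+)\big)$. Hence
\begin{equation}\label{eq:pair}
\begin{aligned}
\ell(\alpha)&=r_D+r_{D'}+\tau(\xi_D,\xi_{D'})+\bigO(e^{-\theta\rho}),\\
\omega(\alpha)\Leb_\alpha(\psi)
&=W^-(D)\,W^+(D')\,\big(\Psi(\xi_D,\xi_{D'})+\bigO(e^{-\theta\rho})\big).
\end{aligned}
\end{equation}
If $\rho\le R'$ and $\Leb_\alpha(\psi)\ne0$, Lemma \ref{lem:far}\,(1)
still gives \eqref{eq:pair}, the errors being $\bigO(1)$.

\smallskip\noindent\emph{Step 2: lengths in a short interval.}
For an interval $I$, let $Z(I)$ be the sum of
$\omega(\alpha)\Leb_\alpha(\psi)$ over the pairs $(D,D')$ with
$\ell(\alpha)\in I$. We claim that, if $|I|\le1$ and $\sup I=t\ge0$,
then
\begin{equation}\label{eq:window}
Z(I)=c\,t\,|I|+\bigO(E(t)),\quad\text{where}\quad
c=\|\sigma^+\|\,\|\sigma^-\|\,\wt m(\psi),\quad E(t)=1+\int_0^t\ep .
\end{equation}
Every contributing pair has $r_D+r_{D'}=t+\bigO(1)$. By
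\eqref{eq:shell}, for any constant $C$, the sets $D$ with $r_D\le C$ or
$r_D\ge t-C$ contribute $\bigO(1)$ in all. Take $C$ large and fix one of
the other sets $D$. All the sets $D'$ that occur then have
$\rho=\min\{r_D,t-r_D\}+\bigO(1)>R'$.

By \eqref{eq:pair}, the condition $\ell(\alpha)\in I$ is squeezed
between two conditions of the form
$r_{D'}+\tau(\xi_D,\xi_{D'})\in(t-r_D)+I'$, with
$|I'|=|I|+\bigO(e^{-\theta\rho})$. So Proposition \ref{prop:count}, with
$\varphi=\Psi(\xi_D,\cdot)$, shows that the sum over $D'$ equals
\[
W^-(D)\Big(\|\sigma^-\|\,|I|\,\Psi_1(\xi_D)
+\bigO\big(\ep(r_D)+\ep(t-r_D)\big)\Big),\qquad
\Psi_1(\xi)=\int\Psi(\xi,\xi')\,d\mu^+(\xi').
\]
To sum over $D$, cut the range of $r_D$ into unit intervals, and apply
Proposition \ref{prop:count} to $\D^-$ with $\varphi=\Psi_1$ and
$\tau=0$. Since $\mu^-(\Psi_1)=\wt m(\psi)$, this gives
\eqref{eq:window}.

\smallskip\noindent\emph{Step 3: conclusion.}
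Adding up \eqref{eq:window}, we have
$Z([t-h,t])=c\,t\,h+\bigO((1+h)^2E(t))$ for all $h\ge0$. Since
$e^{\int_\alpha F}=e^{\delta\ell(\alpha)}\omega(\alpha)$ and $\delta>0$,
\begin{equation}\label{eq:final}
e^{-\delta t}\sum_{\ell(\alpha)\le t}e^{\int_\alpha F}\Leb_\alpha(\psi)
=\int_0^{+\infty}\delta e^{-\delta h}\,Z([t-h,t])\,dh
=\frac{c\,t}{\delta}+\bigO(E(t)).
\end{equation}
In other words, for every Lipschitz function $\psi$ on $T^1M$ supported
in $K$,
\begin{equation}\label{eq:result}
\nu_t(\psi)=m(\psi)+\bigO_K\big(\|\psi\|_{\rm Lip}\,E(t)/t\big).
\end{equation}
As $E(t)=\smallo(t)$, this proves the weak-star convergence. If
\eqref{eq:count} holds, then $\limsup\|\nu_t\|\le1=\|m\|$, because every
length is at most $t$. The convergence is then narrow.

\smallskip
It remains to check \eqref{eq:count} when, say, $A^-$ has compact normal
bundle. Let $\chi\ge0$ be a compactly supported Lipschitz function on
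$X$ whose translates by the stabiliser of $D^-$ add up to $1$ on
$\partial D^-$. Summing over $\Perp(t)$ amounts to summing over the
perpendiculars $\alpha$ from $D^-$ to the sets $D'\in\D^+$, with the
factor $\chi(q)$, where $q$ is the origin of $\alpha$. The closest point
map $P$ to $D^-$ is locally H\"older on
$\bX\smallsetminus\partial_\infty D^-$, by (G1). Put
$\varphi(\xi)=\chi(P\xi)\,e^{c^+_\xi(P\xi,o)}$, so that
$\mu^+(\varphi)=\|\sigma^+\|$. Let $\tau$ be a H\"older function equal
to $\beta_\xi(P\xi,o)$ on the support of $\varphi$. When $\chi(q)\ne0$,
Lemma \ref{lem:far}\,(1) with $x=q$ gives
\[
\chi(q)\,\omega(\alpha)=W^+(D')\big(\varphi(\xi_{D'})+\smallo(1)\big),\qquad
\ell(\alpha)=r_{D'}+\tau(\xi_{D'})+\smallo(1).
\]
By Proposition \ref{prop:count}, the perpendiculars with length in a
distant interval $I$, $|I|\le1$, have total $\omega$-weight at most
$\|\sigma^+\|\,\|\sigma^-\|\,|I|+\smallo(1)$. Integrating in $h$ as in
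\eqref{eq:final} gives \eqref{eq:count}.
\end{proof}

\section{The error term}\label{sec:error}

Now $F=0$, and $M$ is locally symmetric of finite volume. Exponential
mixing means that, for some $k_0$ and $\kappa_0>0$, and all smooth
compactly supported $\phi_1,\phi_2$,
\[
m(\phi_1\cdot\phi_2\circ g^{-r})=m(\phi_1)\,m(\phi_2)
+\bigO\big(e^{-\kappa_0|r|}\,\|\phi_1\|_{W^{k_0,2}}\,\|\phi_2\|_{W^{k_0,2}}\big).
\]
Let $T(s)=(\sigma^++\sigma^-)\{v:d(x_0,\pi v)>s\}$. Theorem
\ref{th:main}\,(2) follows from \eqref{eq:result} and the next
proposition, with Sobolev's embedding theorem for its last sentence.

\begin{prop}\label{prop:eff}
For small enough $\kappa>0$, Proposition \ref{prop:mix} holds with
$\ep(r)=\min\{1,\,e^{-\kappa r}+T(\kappa r)\}$.
\end{prop}

\begin{proof}
We thicken as before, then smooth. Let $\phi=\sum_\ga\Phi\circ\ga$, let
$\eta,\zeta>0$ be small, and let $C$ denote a large constant. The
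isometry group of $X$ is transitive on $T^1X$, and the Patterson density
$(\mu_x)$ is equivariant under it.

For $D\in\D^+$ and $v_-\notin\partial_\infty D$, let $w=n_Dv$ be the
inner normal vector of $D$ with $w_-=v_-$. By the definitions,
\begin{equation}\label{eq:disint}
d\wt m(v)=d\lambda_w(v)\,d\wt\sigma_D^-(w),\qquad
d\lambda_w(v)=e^{-\delta\beta_{v_-}(\pi v,\pi w)}\,d\mu_{\pi v}(v_+)\,ds .
\end{equation}
The measure $\lambda_w$ on the leaf $\{v_-=w_-\}$ is smooth, positive
and equivariant in $w$. So there is $c_\eta=\bigO(\eta^{-C})$,
independent of $w$, such that $c_\eta\max\{0,\eta-d(\cdot,w)\}$ has
$\lambda_w$-integral $1$. Put
\[
\Theta(v)=\sum_{D\in\D^+:\ v_-\notin\,\partial_\infty D}
c_\eta\max\{0,\eta-d(v,n_Dv)\},
\]
a function on $T^1M$. By \eqref{eq:disint}, $m(\Theta)=\|\sigma^-\|$,
and $\Theta m$ gives mass at most $T(s)$ to $\{d(x_0,\pi v)>s+1\}$.
Geodesics with the same negative endpoint do not diverge in the past, so
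\[
\sigma^-(\phi\circ g^{-r})=m(\Theta\cdot\phi\circ g^{-r})
+\bigO(\eta^\theta\|\phi\|_H).
\]

Let $S$ be the averaging operator given by a smooth, symmetric,
isometry-invariant probability kernel $S(v,v')$ on $T^1X$, supported in
$\{d(v,v')\le\zeta\}$, with $C^{k_0}$ norm $\bigO(\zeta^{-C})$. Suppose
that $d(v,n_Dv)\le1$ and $d(v,v')\le\zeta$. The line from $v_-$ to
$v'_-$ then stays at distance at least $\theta|\ln\zeta|-\bigO(1)$ from
$D$. By (G1), $n_Dv'$ is defined and
$d(n_Dv,n_Dv')=\bigO(\zeta^\theta)$ (compare \cite[\S2.2]{PP2}). Thus
each term of $\Theta$ varies by $\bigO(\eta^{-C}\zeta^\theta)$ between
$v$ and $v'$, and it vanishes at both unless $d(v,n_Dv)\le1$. By
\eqref{eq:disint}, the number of sets $D$ with $d(v,n_Dv)\le1$ is an
$m$-integrable function of $v$. Hence
$\|\Theta-S\Theta\|_{L^1}=\bigO(\eta^{-C}\zeta^\theta)$. As also
$\|\phi-S\phi\|_\infty=\bigO(\zeta^\theta\|\phi\|_H)$, we obtain
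\[
\sigma^-(\phi\circ g^{-r})
=\int m\big(S_v\cdot(S\phi)\circ g^{-r}\big)\,\Theta(v)\,dm(v)
+\bigO\big((\eta^\theta+\eta^{-C}\zeta^\theta)\|\phi\|_H\big),
\]
where $S_v=\sum_\ga S(v,\ga\,\cdot)$ is a smooth probability density on
$T^1M$.

If $d(x_0,\pi v)\le s+1$, then at any point $\bigO(e^{Cs})$ terms of
$S_v$ are nonzero, since the orbit $\Ga o$ grows at most exponentially.
Exponential mixing then shows that
\[
m\big(S_v\cdot(S\phi)\circ g^{-r}\big)
=m(\phi)+\bigO\big(\zeta^{-C}e^{Cs-\kappa_0r}\|\phi\|_\infty\big).
\]
The other vectors $v$ contribute an error $\bigO(T(s)\|\phi\|_\infty)$.
Choose $s=\kappa_0r/3C$, $\zeta=e^{-s}$ and $\eta=\zeta^{\theta/2C}$.
For small $\kappa$, the total error is
$\bigO(T(\kappa r)\|\phi\|_\infty+e^{-2\kappa r}\|\phi\|_H)$.
\end{proof}

\section{On the two extra hypotheses}\label{sec:examples}

The proofs above do not depend on this section. Here $F=0$.

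\begin{exem}[Narrow convergence can fail]\label{ex:narrow}
Let $a,b,a',b'$ be the generators of a classical Schottky group of
$\HH^2$ such that the axes $D^-$ of $a$ and $D^+$ of $b$ are disjoint.
Let $\Ga_0=\langle a,b\rangle$ and $\Ga_2=\langle a',b'\rangle$. After
replacing $a,b$ by high powers, the critical exponents satisfy
$\delta(\Ga_0)<\delta(\Ga_2)$. Let $\Ga_1$ be the kernel of the morphism
$\Ga_0\to\ZZ$ sending $a$ and $b$ to $1$, and let $\Ga=\Ga_1*\Ga_2$
(compare \cite[\S7.3.2]{ST}).

By Peign\'e's theorem \cite{Pei}, see also \cite[\S8]{PS}, the Schottky
product of a divergent group with a group of smaller critical exponent
has finite Bowen--Margulis measure. So $\mBM$ is finite, and it is
mixing by \cite{Bab}. Note that $\delta>\delta(\Ga_0)$.

The $\Ga$-translates of $D^\pm$ are locally finite, as are their
translates by the whole Schottky group. Their stabilisers in $\Ga$ are
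trivial. The pairs $(D^-,a^nb^{-n}D^+)=a^n(D^-,D^+)$, for $n\in\ZZ$, lie
in distinct $\Ga$-orbits and are all at the same distance. Hence $\nu_t$
has infinite mass for all large $t$, and cannot converge narrowly.

Yet the skinning measures, which are clearly nonzero, are finite. Let
$U$ be the union of the closed ping-pong arcs of $a',b'$. The limit set
of $\Ga$ is contained in $\Lambda\Ga_0\cup\Ga_1U$. By ergodicity, for
$\mu_o$-almost every $\xi$, the ray to $\xi$ accumulates in $T^1M$ on
the periodic orbit of $a'$. Rays ending in $\Lambda\Ga_0$ do not, so
$\mu_o(\Lambda\Ga_0)=0$. Since $U$ is disjoint from $\Lambda\Ga_0$, we
have $\beta_\xi(x,\ga o)=d(x,\ga o)+\bigO(1)$ for $\ga\in\Ga_1$,
$\xi\in\ga U$ and $x$ in the convex hull of $\Lambda\Ga_0$. The vectors
with $v_+\in\ga U$ thus have $\wt\sigma^+_{D^-}$-measure
$\bigO(e^{-\delta d(D^-,\ga o)})$. Therefore
\[
\|\sigma^+\|=\bigO\Big(\sum_{\ga\in\Ga_1}\sum_{n\in\ZZ}
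e^{-\delta d(a^no,\ga o)}\Big)
=\bigO\Big(\sum_{\ga\in\Ga_0}e^{-\delta d(o,\ga o)}\Big)<+\infty ,
\]
and similarly for $\sigma^-$.
\end{exem}

\begin{exem}[There is no rate in general]\label{ex:rate}
Let $\Ga=\operatorname{PSL}_2(\ZZ[i])$ act on
$\HH^3=\{(z,y)\in\CC\times\RR:y>0\}$. The geodesic flow is exponentially
mixing \cite{LP}, and $\delta=2$. Let $A^+$ be a point. Consider even
$\frac12$-Lipschitz functions $f:\RR\to[2,+\infty[$, nondecreasing on
$[0,+\infty[$, with $\int f^{-2}<+\infty$. Let $D^-=D_f$ be the
complement of the union of the open Euclidean half-balls with centre
$z\in\CC$ and radius $f(\Re z)$. It is an intersection of hyperbolic
half-spaces, hence is convex.

Any of these half-balls that has a point above $z$ has radius at most
$2f(\Re z)$. It follows that
\[
\{y\ge2f(\Re z)\}\subset D_f\subset\{y\ge f(\Re z)\},
\]
and that the part of $D_f$ below height $h/2$ depends only on
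$\min\{f,h\}$. The translates of $D_f$ are thus locally finite, and its
stabiliser is $\{z\mapsto\pm z+in:n\in\ZZ\}$ for every $f$.

The skinning measure $\sigma_f$ has density proportional to $H(z)^{-2}$
in the endpoint $z$, where $H(z)$ is the Euclidean diameter of the
horoball at $z$ tangent to $D_f$. We have
$f(\Re z)\le H(z)\le2f(\Re z)$, and the point of tangency has height at
least $f(\Re z)/2$. So $\sigma_f$ is finite, and for some absolute
constant $c>0$ it gives mass at least $c\int_{f\ge h}f^{-2}$ to the
vectors based at height at least $h/2$.

Fix a smooth $\psi$ with compact support and $\mBM(\psi)\neq0$. Put
\[
Q_f(t)=\|\sigma_f\|\,\|\mBM\|\;\frac{\nu_t(\psi)}{\mBM(\psi)} .
\]
This depends on $f$ only through $\sum_\alpha\Leb_\alpha(\psi)$, and it
tends to $\|\sigma_f\|$ by Theorem \ref{th:main}\,(1).

Start with $f_0(x)=2+|x|/2$. Given $f_n$, choose $t_n\ge4^n$ with
$Q_{f_n}(t_n)\le\|\sigma_{f_n}\|+4^{-n}$. Then choose $h_n>h_{n-1}+1$ so
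large that
\begin{itemize}
\item $\sigma_{f_n}$ gives mass at most $4^{-n}$ to the heights at least
$h_n/2$;
\item the points at these heights project to points of $M$ at distance
more than $t_n$ from $\pi(\operatorname{supp}\psi)$.
\end{itemize}
Obtain $f_{n+1}$ from $f_n$ by inserting, on each side of $0$, an
interval of length $2^{-n}h_n^2$ on which its value is $h_n$. The limit
$f$ satisfies $\int f^{-2}<+\infty$, and $D_f$ agrees with $D_{f_n}$
below height $h_n/2$. Hence $Q_f(t_n)=Q_{f_n}(t_n)$, and
\[
\|\sigma_f\|-Q_f(t_n)\ge c\,2^{-n}-2\cdot4^{-n}.
\]
This is not $\bigO(1/t_n)$. Since the $t_n$ may grow as fast as we wish,
no other rate holds either.
\end{exem}

\end{document}
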